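\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\size}{size}

\title{How Hard It Is to Convexify the Intersection\\ of a Ball and Two Nonconvex Quadratics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A quadratic function can be minimized in polynomial time over a ball and a fixed number of further quadratic constraints. Many papers have sought small semidefinite relaxations that match this tractability. We prove that, in general, none exist, even approximately. Consider a quadratic form on the product of three Euclidean balls, or on the intersection of three concentric ellipsoids, in $\R^n$. With two constraints the basic semidefinite relaxation is exact. With three, we give explicit sets for which every semidefinite relaxation that has error at most $\eps$ on all normalized objectives has size $(1/\eps)^{\Omega(n)}$, as soon as $\eps$ is below a fixed inverse polynomial in $n$. Up to the constant in the exponent, this is the size obtained by listing the points of a grid. The same bound holds for a ball intersected with two nonconvex quadratic cones whenever every aggregation of the two quadratics has linearly many eigenvalues that are negative and bounded away from zero. In particular, it holds for random quadratics. It also applies to disjunctive and mixed-binary formulations.

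\medskip
\noindent\textbf{Keywords:} convex hull, extended formulation, nonconvex quadratic programming, semidefinite programming, sums of squares, trust-region subproblem.

\medskip
\noindent\textbf{Mathematics Subject Classification:} 90C20, 90C22, 90C26, 90C60.
\end{abstract}

\section{Introduction}

This paper concerns sets $S\subseteq\R^n$ defined by three quadratic inequalities, such as a ball intersected with two nonconvex cones, or an intersection of three ellipsoids. Minimizing quadratic forms over $S$ is the same as minimizing linear functions over the \emph{lifted hull} $\conv\{xx^T:x\in S\}$. We ask how large a semidefinite program (SDP) must be in order to approximate this hull.

For two quadratics, convexification in the space of the original variables is well developed. Y{\i}ld{\i}ran \cite{Yil} described the convex hull of two strict quadratic inequalities by two aggregations. Burer and K{\i}l{\i}n\c{c}-Karzan \cite{BKK} gave computable hull descriptions for a second-order cone intersected with a nonconvex quadratic; see also \cite{MV}. They closed by asking about intersections of several second-order cones or several nonconvex quadratics. Aggregation has since been carried further under additional hypotheses \cite{BDS,BD,DMS}.

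Each of these descriptions treats one fixed collection of quadratics. A quadratic objective counts as one more member of the collection, so the description changes with the objective. The lifted hull serves all objectives at once. It has a small exact SDP description for the trust-region subproblem, for a ball with one linear cut \cite{SZ}, and for the intersection of two balls \cite{Bur}. For general ellipsoids, increasingly strong relaxations have been built from products of the constraints \cite{Ans,BA13,BA26}. There is a good reason to hope that this program succeeds. With a fixed number of quadratic constraints, one of them strictly convex, the optimization problem can be solved to accuracy $\eps$ in time polynomial in the input size and $\log(1/\eps)$ \cite{Bar,Bie}.

Two kinds of general obstructions are known. Scheiderer \cite{Sch} showed that certain moment cones have no exact SDP representation, and the same is true of copositive cones of order at least five \cite{BKT,Nis}. These theorems do not bound the size of approximations. Size bounds are known for combinatorial problems. Lee, Raghavendra and Steurer \cite{LRS} proved superpolynomial bounds for the cut polytope, and Kothari and Lin \cite{KL} recently obtained exponential bounds for constraint satisfaction problems. Those problems are NP-hard. The leading example of a tractable problem with no small formulation is matching, by Rothvo\ss\ \cite{Rot} for linear programs and by a recent preprint \cite{OAI} for SDPs. In all of these combinatorial examples, the number of nonconvex constraints grows with the dimension. To our knowledge, no superpolynomial size bound was known for a fixed number of quadratic constraints.

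Our main result, Theorem~\ref{thm:main}, gives an exponential bound for three homogeneous constraints. It has the following features.
\begin{itemize}
\item It applies to every SDP relaxation, with arbitrary auxiliary variables and arbitrary real coefficients.
\item It gives size $(1/\eps)^{\Omega(n)}$ at inverse polynomial accuracy $\eps$. In particular, there is no relaxation of size polynomial in $n$ and $1/\eps$.
\item It is sharp in two respects. Size $(1/\eps)^{O(n)}$ always suffices, and with two homogeneous constraints there is an exact relaxation of size $n+2$.
\item Its hypothesis is a simple eigenvalue condition, which holds for a product of three balls and for random quadratics.
\end{itemize}

The proof starts from an identity. If $B$ is skew-symmetric, then
\begin{equation}\label{eq:idea}
w=b+(aa^T+B)\xi\qquad\Long\Longrightarrow\qquad \xi^Tw=b^T\xi+(a^T\xi)^2 .
\end{equation}
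An objective can penalize the distance to this affine subspace. One bilinear constraint then supplies it with the square of a linear form $z=a^T\xi$ of its own choosing. Two constraints supply enough squares to express a nonnegative quartic in three such forms that is not a sum of squares. A relaxation is fixed before $(a,B,b)$ is chosen. We show that, unless the relaxation is exponentially large, its average over a random subspace (\ref{eq:idea}) depends smoothly on $z$. This turns its certificate into a sum of squares, which is a contradiction.

Several ingredients are borrowed. Testing a positive semidefinite factorization against a pseudo-density on a random restriction is the strategy of \cite{LRS}. Zooming in on a polynomial that is not a sum of squares comes from \cite{Sch}. Averages over random subspaces were used for communication lower bounds by Klartag and Regev \cite{KR}, and the Fej\'er--Riesz theorem was applied one variable at a time by Dritschel \cite{Dri}. We do not use the results of \cite{KL,OAI}.

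Section~\ref{sec:relax} defines relaxations and their size. Section~\ref{sec:result} states the conditions and the theorem, shows that the theorem is sharp, and gives an example. Section~\ref{sec:proof} contains the proof, Section~\ref{sec:further} gives two further consequences, and Section~\ref{sec:conclusion} lists what remains open.

\section{Semidefinite Relaxations and Their Size}\label{sec:relax}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. A set $\cR$ of symmetric $n\times n$ matrices has an \emph{SDP lift of size $k$} if
\[
\cR=\{\pi(M):M\in\cL,\ M\succeq0\},
\]
where $\cL$ is an affine space of symmetric $k\times k$ matrices and $\pi$ is an affine map. Systems of linear, second-order-cone and semidefinite constraints take this form when written block diagonally.

Let $S\subseteq\R^n$ be compact. We call $\cR$ an \emph{$\eps$-relaxation of $S$} if $xx^T\in\cR$ for all $x\in S$ and
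\begin{equation}\label{eq:acc}
\inf_{X\in\cR}\tr(CX)\ \ge\ \min_{x\in S}x^TCx-\eps\|C\|\qquad\text{for all symmetric }C.
\end{equation}
Let $\size_\eps(S)$ be the least size of an SDP lift of an $\eps$-relaxation of $S$. A relaxation in the customary variables $(x,X)$ can be projected onto $X$, so lower bounds on $\size_\eps(S)$ apply to such relaxations as well.

The next proposition is a version of the factorization theorem for lifts \cite{GPT}, with the factors rescaled as in \cite{BDP}. We include a proof because our families are infinite.

\begin{proposition}\label{pro:factor}
Suppose $\cR$ has an SDP lift of size $k$. Let $X:Y\to\cR$ be a semialgebraic map on a semialgebraic set $Y$. Let $\{\ell_\alpha\}$ be affine functions that are nonnegative on $\cR$ and satisfy $\ell_\alpha(X(y))\le\Delta$ for all $y\in Y$. Then there are positive semidefinite matrices $P_\alpha$ and $Q(y)$ of order $k'\le k+1$, with $Q$ Borel, such that
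\[
\ell_\alpha(X(y))=\tr(P_\alpha Q(y)),\qquad \tr P_\alpha\le\Delta,\qquad \tr Q(y)\le k' .
\]
\end{proposition}

\begin{proof}
Restrict the lift to the span of the ranges of its feasible matrices. It is then strictly feasible. By SDP duality, $\ell_\alpha(\pi(M))=\tr(P'_\alpha M)+c_\alpha$ on $\cL$ for some $P'_\alpha\succeq0$ and $c_\alpha\ge0$. Choose a feasible $M(y)$ with $\pi(M(y))=X(y)$, semialgebraically in $y$. Then $P_\alpha=P'_\alpha\oplus c_\alpha$ and $Q(y)=M(y)\oplus1$ give the required identity.

Compress all matrices to the span of the ranges of the $P_\alpha$. A finite sum of the $P_\alpha$ is now positive definite, so $Q$ is bounded. Compress again to the span of the ranges of the $Q(y)$, and let $k'$ be its dimension. Neither step changes the identity. The closed convex hull of the $Q(y)$ is compact and contains a positive definite matrix. Let $W$ maximize the determinant over it. First-order optimality gives $\tr(W^{-1}Q(y))\le k'$, and convexity gives $\tr(P_\alpha W)\le\Delta$. Replace $Q(y)$ by $W^{-1/2}Q(y)W^{-1/2}$ and $P_\alpha$ by $W^{1/2}P_\alpha W^{1/2}$.
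\end{proof}

\section{The Result and Its Sharpness}\label{sec:result}

\subsection{The result}

Let $A_1,A_2$ be symmetric $n\times n$ matrices with $\|A_1\|,\|A_2\|\le1$, and put $q_j(x):=x^TA_jx$. Our first condition involves an integer $r$ and a margin $\gamma\in(0,1]$.

\begin{condition}\label{con:index}
For every unit vector $\lambda\in\R^2$, the aggregation $\lambda_1A_1+\lambda_2A_2$ has at least $r$ eigenvalues that are at most $-\gamma$.
\end{condition}

\noindent The aggregations used in \cite{BKK} have exactly one negative eigenvalue, so Condition~\ref{con:index} with large $r$ describes the opposite situation. The second condition specifies the feasible set.

\begin{condition}\label{con:set}
One of the following holds:
\begin{itemize}
\item[(a)] $S=\{x:\|x\|\le1,\ q_1(x)\le0,\ q_2(x)\le0\}$;
\item[(b)] $S=\{x:x^TE_ix\le1,\ i=0,1,2\}$, where $0\preceq E_i\preceq I$, $E_0+E_1+E_2\succeq I$, and $A_j=E_j-E_0$ for $j=1,2$.
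\end{itemize}
\end{condition}

\noindent In both cases $S$ lies in the ball of radius $\sqrt3$. In case (b), $S$ is convex and contains the unit ball.

\begin{theorem}\label{thm:main}
There are absolute constants $c>0$ and $r_0$, and for each $\gamma$ a constant $\eps_0(\gamma)>0$, with the following property. If Conditions~\ref{con:index} and~\ref{con:set} hold with $r\ge r_0$, then for all $0<\eps\le\eps_0(\gamma)$,
\[
\size_\eps(S)\ \ge\ (1/\eps)^{\,c\,\min\{r,\ \eps^{-1/125}\}} .
\]
\end{theorem}

\noindent We have not tried to optimize the constants. Letting $\eps\to0$ shows in particular that the lifted hull of $S$ has no exact SDP lift.

\subsection{Sharpness}\label{sec:sharp}

Neither the number of constraints nor the order of the exponent can be improved.

\begin{proposition}\label{pro:sharp}
(i) Let $S=\{x:x^TE_ix\le e_i,\ i=0,1\}$ be nonempty, and suppose some nonnegative combination of $E_0$ and $E_1$ is positive definite. Then $\size_0(S)\le n+2$.

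(ii) If $S$ is a compact subset of the ball of radius $\sqrt3$ and $0<\eps\le1$, then $\size_\eps(S)\le(15/\eps)^n+2n+1$.
\end{proposition}

\begin{proof}
Part (i) is classical. The set $\{X\succeq0:\tr(E_iX)\le e_i,\ i=0,1\}$ is compact. The rank $\rho$ of any of its extreme points satisfies $\rho(\rho+1)/2\le2$ \cite{Pat}, so $\rho\le1$. Hence this set is the lifted hull.

For (ii), take an $(\eps/4)$-net $\mathcal N\subseteq S$ with at most $(15/\eps)^n$ points, and let
\[
\cR=\conv\{xx^T:x\in\mathcal N\}+\{Z_+-Z_-:Z_\pm\succeq0,\ \tr(Z_++Z_-)\le\eps\}.
\]
The second summand is the nuclear-norm ball of radius $\eps$, so (\ref{eq:acc}) holds. For $x,x'\in S$, the nuclear norm of $xx^T-x'x'^T$ is at most $2\sqrt3\,\|x-x'\|$. Hence $\cR$ contains $xx^T$ for all $x\in S$.
\end{proof}

\subsection{A product of three balls}\label{sec:example}

Let $n=3d$, and let $\Pi_0,\Pi_1,\Pi_2$ be the projections onto the three blocks of $x=(x^0;x^1;x^2)$. Taking $E_i=\Pi_i$ in Condition~\ref{con:set}(b) gives
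\[
S=\{x:\|x^0\|\le1,\ \|x^1\|\le1,\ \|x^2\|\le1\}.
\]
The eigenvalues of $\lambda_1A_1+\lambda_2A_2$ are $\lambda_1$, $\lambda_2$ and $-\lambda_1-\lambda_2$, each repeated $d$ times. These three numbers sum to zero, and one of them has absolute value at least $1/\sqrt2$. So the smallest is below $-1/3$, and Condition~\ref{con:index} holds with $r=n/3$ and $\gamma=1/3$. Taking $E_i=\frac12(I+\Pi_i)$ instead gives three nondegenerate ellipsoids, with $r=n/3$ and $\gamma=1/6$.

For both sets and all large $n$, Theorem~\ref{thm:main} and Proposition~\ref{pro:sharp} give
\[
\size_\eps(S)=(1/\eps)^{\Theta(n)}\qquad\text{for all }0<\eps\le n^{-125}.
\]
For larger $\eps$, up to an absolute constant, they give $\size_\eps(S)\ge\exp(\eps^{-1/125})$. In contrast, the algorithm of \cite{Bie} solves any single rational instance in time polynomial in its size and $\log(1/\eps)$. (For the three balls, add the redundant constraint $\|x\|^2\le3$.) The bound covers every polynomial-size strengthening of the basic relaxation, including those built from the product constraints of \cite{Ans,BA13,BA26}.

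\section{The Proof}\label{sec:proof}

The proof rests on three statements. Lemma~\ref{lem:test} gives a test function that is nonnegative on squares of low degree and detects a rescaled quartic $f$. Proposition~\ref{pro:hide} shows that every accurate relaxation yields a factorization of this quartic along the subspaces (\ref{eq:idea}). Proposition~\ref{pro:smooth} shows that a small factorization, averaged over suitable subspaces, is close to a sum of squares of low degree.

Throughout this section, constants in $O(\cdot)$ and $\Omega(\cdot)$ depend at most on $\gamma$. We identify $\T=\R/2\pi\mathbb Z$ with $(-\pi,\pi]$. Integrals over $\T$ and $\T^3$ use the uniform probability measure. A trigonometric polynomial on $\T^3$ has \emph{degree $s$} if its frequencies lie in $\{0,\dots,s\}^3$.

\subsection{A quartic that is not a sum of squares}

For $(t,z,u)\in\R\times\R^3\times\R^2$ and a constant $K>0$, define
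\begin{align*}
e_j(t,z,u)&:=tu_j-z_j^2+z_3^2\qquad(j=1,2),\\
\varphi(t,z,u)&:=K\big(u_1^2+u_2^2+(z_3-t)^2\big)+(t+z_1)(t+z_2)+\tfrac14t^2,\\
f(z)&:=\varphi\big(1,\,z,\,(z_1^2-z_3^2,\ z_2^2-z_3^2)\big).
\end{align*}

\begin{lemma}\label{lem:quartic}
There is a $K$ such that $\varphi+K(|e_1|+|e_2|)\ge0$ on $\R^6$. For every $K>0$, the quartic $f$ is not a sum of squares of polynomials.
\end{lemma}

\begin{proof}
The function $u_1^2+u_2^2+(z_3-t)^2+|e_1|+|e_2|$ vanishes only when $u=0$, $z_3=t$ and $z_1^2=z_2^2=t^2$. At every nonzero such point, $(t+z_1)(t+z_2)+\frac14t^2>0$. The first claim follows from homogeneity and compactness of the unit sphere.

Suppose $f=\sum_ig_i^2$. Then each $g_i$ has degree at most two. The quartic part of $f$ vanishes at the four points $(\pm1,\pm1,1)$, so the quadratic part of each $g_i$ does too. Thus $g_i$ agrees with an affine function at these points, and
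\[
g_i(1,1,1)=g_i(1,-1,1)+g_i(-1,1,1)-g_i(-1,-1,1).
\]
By the Cauchy--Schwarz inequality, $f(1,1,1)$ is at most three times the sum of the other three values of $f$. But $f(1,1,1)=\frac{17}4$, while the other three values equal $\frac14$.
\end{proof}

Fix such a $K$. The sums of squares of quadratics form a closed cone, so some linear functional on polynomials of degree at most four is nonnegative on this cone and negative at $f$. Add a small multiple of the integral over $[-1,1]^3$, rescale, and represent the result by a polynomial density. We obtain a bounded function $\psi$ supported on $[-1,1]^3$ and a constant $c_0>0$ such that
\begin{equation}\label{eq:psi}
\int\psi f\,d\zeta=-1,\qquad\int\psi\,|g|^2\,d\zeta\ \ge\ c_0\int_{[-1,1]^3}|g|^2\,d\zeta
\end{equation}
for all complex polynomials $g(\zeta)$ of degree at most two.

\begin{lemma}\label{lem:test}
There is an absolute constant $\kappa$ such that, for all integers $s\ge1$ and all $\delta\in(0,1]$, the function
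\[
\Psi(z):=(2\pi)^3\delta^{-3}\psi(z/\delta)+\kappa s^9\delta^6
\]
satisfies $\int_{\T^3}\Psi|g|^2\ge0$ for every trigonometric polynomial $g$ of degree $s$.
\end{lemma}

\begin{proof}
Write $g(z)=\sum_\ell g_\ell e^{i\ell^Tz}$ with $\sum_\ell|g_\ell|^2=1$. Then $\sum_\ell|g_\ell|\le(s+1)^{3/2}$. For $\zeta\in[-1,1]^3$ we have $|\delta\ell^T\zeta|\le3s\delta$. Expanding each exponential to second order gives $g(\delta\zeta)=g_2(\zeta)+h(\zeta)$, where $g_2$ is quadratic and $|h|^2=O(s^9\delta^6)$. With $L^2$ norms taken on the cube, (\ref{eq:psi}) gives
\[
\int\psi\,|g_2+h|^2\,d\zeta\ \ge\ c_0\|g_2\|_2^2-\|\psi\|_\infty\big(2\|g_2\|_2\|h\|_2+\|h\|_2^2\big)\ \ge\ -O(\|h\|_2^2).
\]
The left side is the contribution of the first term of $\Psi$. The second term contributes $\kappa s^9\delta^6$, which compensates when $\kappa$ is large enough.
\end{proof}

\subsection{Valid inequalities that hide the quartic}

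We first show that Condition~\ref{con:index} allows any pair of quadratics of moderate dimension to be embedded in $(q_1,q_2)$. We use Brickman's theorem \cite{Bri}: in dimension at least three, the image of the unit sphere under a pair of real quadratic forms is convex.

\begin{lemma}\label{lem:embed}
Suppose Condition~\ref{con:index} holds. Let $M_1,M_2$ be symmetric $N\times N$ matrices with $\|M_j\|\le\frac12$, where $12N\le r$. Then some $\Phi\in\R^{n\times N}$ satisfies $\Phi^T\Phi=I$ and $\Phi^TA_j\Phi=\gamma M_j$ for $j=1,2$.
\end{lemma}

\begin{proof}
Let $W$ be a subspace of codimension at most $r-3$. For each unit vector $\lambda$, Condition~\ref{con:index} provides a unit vector of $W$ with $\lambda_1q_1+\lambda_2q_2\le-\gamma$. The image of the unit sphere of $W$ under $(q_1,q_2)$ is compact and convex, so it contains the disc of radius $\gamma$ about the origin.

We can therefore choose $4N$ unit vectors in succession, each with a prescribed value of $(q_1,q_2)$ in this disc, and each orthogonal to $x$, $A_1x$ and $A_2x$ for all earlier choices $x$. Collect them in four $n\times N$ matrices $U_1^\pm,U_2^\pm$. Prescribe the value $(\pm\gamma,0)$ for the columns of $U_1^\pm$ and $(0,\pm\gamma)$ for those of $U_2^\pm$. Then
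\[
\Phi:=\sum_{j=1}^2\Big(U_j^+\big(\tfrac14I+\tfrac12M_j\big)^{1/2}+U_j^-\big(\tfrac14I-\tfrac12M_j\big)^{1/2}\Big)
\]
has the required properties.
\end{proof}

Fix an integer $p\ge100$, and let
\[
D:=\{(\xi,w)\in\R^p\times\R^p:\|\xi\|\le1,\ \|w\|\le7\}.
\]
We call $\alpha=(a,B,b)$ \emph{admissible} if $a,b\in\R^p$, $B$ is a skew-symmetric $p\times p$ matrix, and
\[
\tfrac12\le\|a\|\le2,\qquad\|B\|_F\le2,\qquad\|b\|\le1 .
\]
Put $y_\alpha(\xi):=(\xi,\ b+(aa^T+B)\xi)$. If $\alpha$ is admissible and $\|\xi\|\le1$, then $y_\alpha(\xi)\in D$.

\begin{proposition}\label{pro:hide}
Suppose Conditions~\ref{con:index} and~\ref{con:set} hold with $r\ge12(6p+3)$. Let $\delta\in(0,1]$, and suppose $\size_{\delta^6}(S)\le k$. Then there is a Borel map $Q$ from $D^3$ to the positive semidefinite matrices of some order $k'\le k+1$, with $\tr Q=O(k')$, that has the following property. For all admissible $\alpha_i=(a_i,B_i,b_i)$, $i=1,2,3$, there is a $P\succeq0$ with $\tr P=O(\delta^{-1})$ such that
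\begin{equation}\label{eq:slack}
\tr\Big(P\,Q\big(y_{\alpha_1}(\xi_1),y_{\alpha_2}(\xi_2),y_{\alpha_3}(\xi_3)\big)\Big)=\delta^4f(z/\delta)+O(\delta^5)
\end{equation}
whenever $\|\xi_1\|,\|\xi_2\|,\|\xi_3\|\le1$. Here $z_i:=a_i^T\xi_i$.
\end{proposition}

\begin{proof}
Write points of $\R^{6p+3}$ as $\tilde x=(t,v_1,v_2,\xi_1,w_1,\xi_2,w_2,\xi_3,w_3)$, and define
\[
\tilde q_j(\tilde x):=tv_j-\xi_j^Tw_j+\xi_3^Tw_3\qquad(j=1,2).
\]
The matrices of these forms have norm $\frac12$. Lemma~\ref{lem:embed} gives an isometry $\Phi$ with $q_j(\Phi\tilde x)=\gamma\tilde q_j(\tilde x)$. For $x\in\R^n$, put $\tilde x:=\Phi^Tx$ and $x_\perp:=x-\Phi\tilde x$. Then
\begin{equation}\label{eq:perp}
|q_j(x)-\gamma\tilde q_j(\tilde x)|=|(x+\Phi\tilde x)^TA_jx_\perp|\le2\|x\|\,\|x_\perp\|.
\end{equation}

\emph{The inequalities.} Given $\alpha=(\alpha_1,\alpha_2,\alpha_3)$, consider the following linear functions of $x$, all of norm $O(1)$:
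\[
z_i:=a_i^T\xi_i,\qquad u_j:=v_j-b_j^T\xi_j+b_3^T\xi_3,\qquad d_i:=w_i-tb_i-(a_ia_i^T+B_i)\xi_i .
\]
Let $\rho(x)^2:=\|x_\perp\|^2+\sum_i\|d_i\|^2$. Skew-symmetry gives $\xi_i^Tw_i=t\,b_i^T\xi_i+z_i^2+\xi_i^Td_i$, and hence
\begin{equation}\label{eq:ej}
e_j(t,z,u)=\tilde q_j(\tilde x)+\xi_j^Td_j-\xi_3^Td_3 .
\end{equation}
Together with (\ref{eq:perp}), this yields $|e_j(t,z,u)|\le\gamma^{-1}(|q_j(x)|+3\|x\|\rho(x))$.

Let $L:=K/\gamma$. Since $e_j(\delta^2t,\delta z,u)=\delta^2e_j(t,z,u)$, Lemma~\ref{lem:quartic} implies
\[
\varphi(\delta^2t,\delta z,u)\ \ge\ -L\delta^2\big(|q_1(x)|+|q_2(x)|+6\|x\|\rho(x)\big).
\]
Also $6L\delta^2\|x\|\rho\le\delta^5\|x\|^2+9L^2\delta^{-1}\rho^2$. So the quadratic form
\[
F_\alpha(x):=\varphi(\delta^2t,\delta z,u)+9L^2\delta^{-1}\rho(x)^2+\delta^5\|x\|^2
\]
satisfies $F_\alpha\ge-L(|q_1|+|q_2|)$ on $\R^n$.

In case (a) of Condition~\ref{con:set}, put $\sigma:=-q_1-q_2$. In case (b), put $\sigma(x):=4-x^T(2E_0+E_1+E_2)x$. In both cases $|q_1|+|q_2|\le\sigma$ on $S$. In case (b) this holds because $q_j(x)=(1-x^TE_0x)-(1-x^TE_jx)$. Therefore $F_\alpha+L\sigma\ge0$ on $S$.

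Write $F_\alpha(x)+L\sigma(x)=x^TC_\alpha x+L\sigma(0)$, and note that $\|C_\alpha\|=O(\delta^{-1})$. Let $\cR$ be a $\delta^6$-relaxation of $S$ with a lift of size at most $k$. By (\ref{eq:acc}), the affine function
\[
\ell_\alpha(X):=\tr(C_\alpha X)+L\sigma(0)+\delta^6\|C_\alpha\|
\]
is nonnegative on $\cR$.

\emph{The points.} For $y=((\xi_i,w_i))_{i=1}^3\in D^3$, take $t=1$ and $v_j=\xi_j^Tw_j-\xi_3^Tw_3$, and let $\hat x(y):=\Phi\tilde x$. This point does not depend on $\alpha$. It satisfies $q_1=q_2=0$ and $1\le\|\hat x(y)\|=O(1)$.

Put $\nu(y):=\|\hat x(y)\|^2$ in case (a) and $\nu(y):=\hat x(y)^TE_0\hat x(y)$ in case (b). In case (b), the three forms $x^TE_ix$ agree at $\hat x(y)$, so $\nu(y)\ge\frac13\|\hat x(y)\|^2$. In both cases $\frac13\le\nu(y)=O(1)$, and the point $x(y):=\hat x(y)/\sqrt{\nu(y)}$ lies in $S$ and has $\sigma(x(y))=0$.

Apply Proposition~\ref{pro:factor} to $X(y)=x(y)x(y)^T$, with $\Delta=O(\delta^{-1})$, and multiply the resulting $Q(y)$ by $\nu(y)$. This gives
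\[
\tr(P_\alpha Q(y))=F_\alpha(\hat x(y))+\nu(y)\,\delta^6\|C_\alpha\|=F_\alpha(\hat x(y))+O(\delta^5).
\]
Now let $y=(y_{\alpha_i}(\xi_i))_{i=1}^3$. Then $\rho=0$ at $\hat x(y)$, and (\ref{eq:ej}) gives $u_j=z_j^2-z_3^2$. By homogeneity, $\varphi(\delta^2,\delta z,u)=\delta^4f(z/\delta)$. This proves (\ref{eq:slack}).
\end{proof}

\subsection{Averaging over a random subspace}

From now on, $\xi$ and $\xi_1,\xi_2,\xi_3$ are independent and uniform in the unit ball of $\R^p$. We also draw $\alpha$ at random, from the following independent components:
\begin{itemize}
\item $a$ has independent $N(0,1/p)$ entries;
\item $B$ has independent $N(0,1/p^2)$ entries above the diagonal;
\item $b$ is uniform in the unit ball.
\end{itemize}
By the inequalities of Chebyshev and Markov, the conditions on $\|a\|$ and $\|B\|_F$ each fail with probability at most $\frac14$. So $\alpha$ is admissible with probability at least $\frac12$. We write $\E_\alpha$ for expectation conditioned on admissibility.

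Let $Q$ be a bounded Borel function on $D$ with values in complex matrices. For $\ell\in\mathbb Z$ and an integer $s\ge1$, define
\[
c_\ell(\alpha,Q):=\E_\xi\big[Q(y_\alpha(\xi))\,e^{-i\ell a^T\xi}\big],\qquad
\tau(\alpha,Q):=\sum_{|\ell|>s}\|c_\ell(\alpha,Q)\|_F .
\]
Thus $\tau$ measures the high frequencies in the dependence of $Q$ on $z=a^T\xi$, after the remaining directions of the subspace have been averaged out. The next lemma assumes no regularity of $Q$.

\begin{lemma}\label{lem:decay}
If $s\ge p^4$ and $\|Q\|_F\le T$ on $D$, then $\E_\alpha\,\tau(\alpha,Q)\le s^{-p/5}\,T$.
\end{lemma}

\begin{proof}
Extend $Q$ by zero to $\R^{2p}$. Let $\tilde Q(\xi,\mu):=\int Q(\xi,w)e^{-i\mu^Tw}dw$ and $\hat Q(\eta,\mu):=\int\tilde Q(\xi,\mu)e^{-i\eta^T\xi}d\xi$. Fix $\ell\ne0$, and for arbitrary $(a,B,b)$ put
\[
J(b):=\int Q\big(\xi,\,b+(aa^T+B)\xi\big)\,e^{-i\ell a^T\xi}\,d\xi .
\]
Substituting $w=b+(aa^T+B)\xi$ shows that the Fourier transform of $J$ at $\mu$ is $\hat Q(\eta_\mu,\mu)$, where
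\[
\eta_\mu:=(\ell-a^T\mu)\,a+B\mu .
\]
By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\int\|J(b)\|_F^2\,db=(2\pi)^{-p}\int\|\hat Q(\eta_\mu,\mu)\|_F^2\,d\mu .
\end{equation}

We average (\ref{eq:planch}) over the unconditioned Gaussians $a$ and $B$. Fix $\mu\ne0$ and condition on $\beta:=a^T\mu/\|\mu\|$, which is $N(0,1/p)$. The vector $B\mu$ is a centered isotropic Gaussian in $\mu^\perp$, with variance $\|\mu\|^2/p^2$ in each direction. Hence the component $\eta_\parallel$ of $\eta_\mu$ along $\mu$ is determined by $\beta$. The component in $\mu^\perp$ is a centered isotropic Gaussian with variance
\[
V=\frac{(\ell-\beta\|\mu\|)^2}{p}+\frac{\|\mu\|^2}{p^2}\ \ge\ \frac{(\ell-\beta\|\mu\|)^2+\|\mu\|^2}{p^2}\ \ge\ \frac{\ell^2}{p^2(1+\beta^2)} .
\]
Its density is at most $(2\pi V)^{-(p-1)/2}$.

The function $\tilde Q(\cdot,\mu)$ is supported in the unit ball. Apply Plancherel's theorem in $\mu^\perp$, and then the Cauchy--Schwarz inequality on chords parallel to $\mu$, which have length at most $2$. For every $\eta_\parallel$, this gives
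\[
\int_{\mu^\perp}\|\hat Q(\eta_\parallel+\eta,\mu)\|_F^2\,d\eta\ \le\ 2(2\pi)^{p-1}\int\|\tilde Q(\xi,\mu)\|_F^2\,d\xi .
\]
Moreover, $\E(1+\beta^2)^{(p-1)/2}\le\E\,e^{(p-1)\beta^2/2}=\sqrt p$. Combining these estimates,
\[
\E_{a,B}\|\hat Q(\eta_\mu,\mu)\|_F^2\ \le\ 2\sqrt p\,\Big(\frac{\sqrt{2\pi}\,p}{|\ell|}\Big)^{p-1}\int\|\tilde Q(\xi,\mu)\|_F^2\,d\xi .
\]

Let $\omega$ be the volume of the unit ball. The inscribed cube shows $\omega\ge(2/\sqrt p)^p$. A further use of Plancherel's theorem gives
\[
(2\pi)^{-p}\iint\|\tilde Q\|_F^2=\iint\|Q\|_F^2\le7^p\omega^2T^2 .
\]
For admissible $\alpha$ we have $c_\ell=J(b)/\omega$. The density of $b$ is $1/\omega$, and conditioning on admissibility at most doubles the expectation of a nonnegative quantity. Therefore
\[
\E_\alpha\|c_\ell\|_F^2\ \le\ \frac{4\sqrt p\;7^p}{\omega}\Big(\frac{\sqrt{2\pi}\,p}{|\ell|}\Big)^{p-1}T^2\ \le\ 14p\,\Big(\frac{9p^{3/2}}{|\ell|}\Big)^{p-1}T^2 .
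\]
If $p\ge100$ and $|\ell|>s\ge p^4$, then $14p$ and $9p^{3/2}$ are both at most $|\ell|^{1/2}$. Hence $\E_\alpha\|c_\ell\|_F\le|\ell|^{-(p-2)/4}T$. Summing over $|\ell|>s$ gives at most $s^{-(p-6)/4}T\le s^{-p/5}T$.
\end{proof}

\subsection{From averages to sums of squares}

A smooth positive semidefinite function of three variables need not be close to a sum of squares of low degree. In one variable, however, we have the matrix Fej\'er--Riesz theorem \cite{Ros}: if $U(z)=\sum_{|\ell|\le s}U_\ell e^{i\ell z}$ is Hermitian positive semidefinite of order $k$ on $\T$, then $U=GG^*$ for some $G(z)=\sum_{\ell=0}^sG_\ell e^{i\ell z}$. Equivalently,
\[
U(z)=V_k(z)\,H\,V_k(z)^*,\qquad V_k(z):=\big(I_k,\ e^{iz}I_k,\ \dots,\ e^{isz}I_k\big),
\]
for some Hermitian $H\succeq0$ of order $k(s+1)$. Note that $\|V_k(z)\|^2=s+1$.

We apply this theorem in $z_1$, treat the matrix $H$ as a new function of the remaining variables, and repeat. This works because each $z_i$ has its own independent random subspace.

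\begin{lemma}\label{lem:onestep}
Let $Q$ be a Borel map from $D$ to Hermitian positive semidefinite matrices of order $k$, with $\tr Q\le T$, and let $\alpha$ be admissible. There is a matrix $H(\alpha,Q)\succeq0$ of order $k(s+1)$, with trace at most $4ksT$, such that every bounded Borel function $\chi$ on $\T$ satisfies
\[
\Big\|\E_\xi\big[\chi(a^T\xi)\,Q(y_\alpha(\xi))\big]-\int_\T\chi\,V_kHV_k^*\Big\|\ \le\ 2\,\tau(\alpha,Q)\,\|\chi\|_\infty .
\]
Moreover, $H$ is a semialgebraic function of $(c_\ell(\alpha,Q))_{|\ell|\le s}$.
\end{lemma}

\begin{proof}
Let $U(z):=\sum_{|\ell|\le s}c_\ell e^{i\ell z}$, and let $\vartheta\ge0$ be least such that $U+\vartheta I\succeq0$ on $\T$. Let $H$ be the unique positive semidefinite matrix of least Frobenius norm with $V_kHV_k^*=U+\vartheta I$. It depends semialgebraically on the coefficients of $U$. Since $\|c_\ell\|\le T$, we have $\vartheta\le(2s+1)T$. Hence $\tr H=\tr c_0+k\vartheta\le4ksT$.

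Assume $\tau<\infty$, since otherwise there is nothing more to prove. The map $\chi\mapsto\E_\xi[\chi(a^T\xi)Q(y_\alpha(\xi))]$ is a positive semidefinite matrix measure on $\T$ whose Fourier coefficients $c_\ell$ are absolutely summable. It therefore has a continuous positive semidefinite density, which is within $\tau$ of $U$ everywhere. Thus $\vartheta\le\tau$, and the density is within $2\tau$ of $U+\vartheta I$.
\end{proof}

\begin{proposition}\label{pro:smooth}
Let $s\ge p^4$. Let $Q$ be a Borel map from $D^3$ to positive semidefinite matrices of order $k$, with $\tr Q\le T$. Then there are admissible $\alpha_1,\alpha_2,\alpha_3$ and a matrix trigonometric polynomial $G$ of degree $s$ such that every bounded Borel function $\Psi$ on $\T^3$ satisfies
\[
\Big\|\E\big[\Psi(z)\,Q(y_1,y_2,y_3)\big]-\int_{\T^3}\Psi\,GG^*\Big\|\ \le\ 300\,k^2s^{5-p/5}\,T\,\|\Psi\|_\infty .
\]
Here $y_i:=y_{\alpha_i}(\xi_i)$ and $z_i:=a_i^T\xi_i$, and the expectation is over $\xi_1,\xi_2,\xi_3$.
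\end{proposition}

\begin{proof}
Draw admissible $\alpha_1,\alpha_2,\alpha_3$ independently. Put $Q_0:=Q$, and define
\begin{align*}
Q_1(y_2,y_3)&:=H\big(\alpha_1,Q_0(\cdot,y_2,y_3)\big),&\tau_1&:=\tau\big(\alpha_1,Q_0(\cdot,y_2,y_3)\big),\\
Q_2(y_3)&:=H\big(\alpha_2,Q_1(\cdot,y_3)\big),&\tau_2&:=\tau\big(\alpha_2,Q_1(\cdot,y_3)\big),\\
Q_3&:=H(\alpha_3,Q_2),&\tau_3&:=\tau(\alpha_3,Q_2).
\end{align*}
These quantities are jointly Borel in their arguments and in the $\alpha_i$. The matrix $Q_i$ has order $k_i=k(s+1)^i$ and depends only on $\alpha_1,\dots,\alpha_i$ among the three parameters. The traces of $Q_0,Q_1,Q_2$ are at most
\[
T_0=T,\qquad T_1=4ksT,\qquad T_2=32k^2s^3T .
\]
Let
\[
G(z):=V_{k_0}(z_1)\,V_{k_1}(z_2)\,V_{k_2}(z_3)\,Q_3^{1/2}.
\]

Apply Lemma~\ref{lem:onestep} to the average over $\xi_1$, with $\xi_2$ and $\xi_3$ fixed. Then apply it to the average over $\xi_2$, with $z_1$ and $\xi_3$ fixed, and finally to the average over $\xi_3$, with $z_1$ and $z_2$ fixed. The error at the second step is multiplied on both sides by $V_{k_0}$, and the error at the third step by $V_{k_0}V_{k_1}$. So the norm in the statement is at most $\|\Psi\|_\infty$ times
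\begin{equation}\label{eq:err}
2\,\E_{\xi_2,\xi_3}\tau_1+2(s+1)\,\E_{\xi_3}\tau_2+2(s+1)^2\tau_3 .
\end{equation}

The function to which $\tau(\alpha_i,\cdot)$ is applied in $\tau_i$ is independent of $\alpha_i$. Lemma~\ref{lem:decay} therefore gives $\E_{\alpha_i}\tau_i\le s^{-p/5}T_{i-1}$. The mean of (\ref{eq:err}) is thus at most
\[
2s^{-p/5}\big(T+8ks^2T+128k^2s^5T\big)\le300\,k^2s^{5-p/5}\,T .
\]
Choose $\alpha_1,\alpha_2,\alpha_3$ for which (\ref{eq:err}) does not exceed its mean.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $r_0=36500$, and put
\[
s:=\lfloor\eps^{-1/30}\rfloor,\qquad\delta:=s^{-5},\qquad p:=\min\big\{\lfloor r/73\rfloor,\ \lfloor s^{1/4}\rfloor\big\}.
\]
We take $\eps_0(\gamma)$ small enough that $s$ exceeds the constants arising below. Then $p\ge500$, $s\ge p^4$, $r\ge12(6p+3)$ and $\eps\le\delta^6$.

Let $k=\size_\eps(S)$. Proposition~\ref{pro:hide} supplies $Q$, of order $k'\le k+1$. Proposition~\ref{pro:smooth} then supplies $\alpha_1,\alpha_2,\alpha_3$ and $G$. Let $P$ be the matrix that Proposition~\ref{pro:hide} associates with these $\alpha_i$, and let $\Psi$ be as in Lemma~\ref{lem:test}. We estimate
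\[
\Theta:=\E\big[\Psi(z)\tr\big(P\,Q(y_1,y_2,y_3)\big)\big]
\]
in two ways.

First, $\tr(PGG^*)=\|P^{1/2}G\|_F^2$ is a sum of squared moduli of trigonometric polynomials of degree $s$. By Lemma~\ref{lem:test}, its integral against $\Psi$ is nonnegative. Since $\tr P=O(\delta^{-1})$, $\|\Psi\|_\infty=O(\delta^{-3})$ and $\tr Q=O(k')$, Proposition~\ref{pro:smooth} gives
\begin{equation}\label{eq:lower}
\Theta\ \ge\ -O\big(k'^3s^{5-p/5}\delta^{-4}\big).
\end{equation}

Second, the variables $z_i=a_i^T\xi_i$ are independent, with Lebesgue densities
\[
m_i\,\big(1-z_i^2/\|a_i\|^2\big)^{(p-1)/2}\qquad\text{on }|z_i|\le\|a_i\| .
\]
Because $\|a_i\|\le2$, we have $m_i\ge\frac14$. Because $\|a_i\|\ge\frac12$, the joint density on $[-\delta,\delta]^3$ is $m(1+O(p\delta^2))$, where $m:=m_1m_2m_3\ge\frac1{64}$. The right side of (\ref{eq:slack}) is $O(1)$, since $f$ has degree four and $|z_i|\le2$. Substituting $z=\delta\zeta$ in the first term of $\Psi$ and using (\ref{eq:psi}), we get
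\[
\Theta=(2\pi)^3m\,\delta^4\big(-1+O(p\delta^2)+O(\delta)\big)+O(s^9\delta^6).
\]
Here $p\delta^2\le s^{-9}$, $s^9\delta^6=\delta^4/s$ and $(2\pi)^3m>3$. Hence $\Theta\le-\delta^4$ for large $s$.

Comparing this with (\ref{eq:lower}) yields
\[
k'^3=\Omega\big(s^{p/5-5}\delta^8\big)=\Omega\big(s^{p/5-45}\big).
\]
Since $p\ge500$, we have $p/5-45\ge p/10+5$. For large $s$ it follows that $k'^3\ge8s^{p/10}$, and so $k\ge s^{p/30}$. Finally, for small $\eps$ we have $s\ge\eps^{-1/31}$ and $p\ge\frac1{74}\min\{r,\eps^{-1/125}\}$. The theorem follows with $c=10^{-5}$. \qed

\section{Further Consequences}\label{sec:further}

\subsection{Random quadratics}

The lower bound does not depend on the symmetry of the examples in Section~\ref{sec:example}.

\begin{corollary}
Let $A_1,A_2$ be independent matrices from the Gaussian orthogonal ensemble, scaled so that the limiting spectrum is $[-\frac12,\frac12]$. Let $S$ be as in Condition~\ref{con:set}(a). With probability tending to one as $n\to\infty$, we have $\size_\eps(S)=(1/\eps)^{\Theta(n)}$ for all $0<\eps\le n^{-125}$.
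\end{corollary}

\begin{proof}
With probability tending to one, $\|A_1\|,\|A_2\|\le1$. For each unit $\lambda$, the matrix $\lambda_1A_1+\lambda_2A_2$ has the same law as $A_1$. By the semicircle law, with probability tending to one it has at least $n/4$ eigenvalues below $-\frac18$. Apply this to a fixed finite $\frac1{32}$-net of the unit circle. Weyl's inequality then gives Condition~\ref{con:index} with $r=\lceil n/4\rceil$ and $\gamma=\frac1{16}$. Now use Theorem~\ref{thm:main} and Proposition~\ref{pro:sharp}.
\end{proof}

\subsection{Disjunctive and mixed-binary formulations}

Relaxations are often strengthened by disjunctions or by discretizing with binary variables. If these are chosen independently of the objective, they obey the same bound.

\begin{corollary}
Assume the hypotheses of Theorem~\ref{thm:main}. Suppose an $\eps$-relaxation of $S$ is a union of $N$ sets, each with an SDP lift of size at most $k$. Then
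\[
N(k+1)\ \ge\ (1/\eps)^{\,c\,\min\{r,\ \eps^{-1/125}\}} .
\]
In particular, for the sets of Section~\ref{sec:example} and $\eps\le n^{-125}$, every mixed-binary SDP formulation of an $\eps$-relaxation that has size polynomial in $n$ and $1/\eps$ uses $\Omega(n\log(1/\eps))$ binary variables.
\end{corollary}

\begin{proof}
Discard the empty pieces. The others are bounded, by (\ref{eq:acc}). Homogenize the $i$-th lift with a weight $\theta_i\ge0$, require $\sum_i\theta_i=1$, and add the images, as in Balas's formulation \cite{Bal}. A piece with $\theta_i=0$ contributes zero, by boundedness. We obtain an SDP lift of size at most $N(k+1)$ for the convex hull of the union, which is again an $\eps$-relaxation. For the last statement, a formulation with $h$ binary variables is a union of at most $2^h$ pieces.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For homogeneous quadratic optimization, the cost of semidefinite convexification jumps from linear to exponential between two and three constraints, although the optimization problem remains polynomially solvable. For three constraints and inverse polynomial accuracy, no relaxation improves on a grid by more than a constant factor in the exponent. In general, a subexponential SDP method for these problems must therefore adapt its formulation to the objective, as the aggregation cuts of \cite{BKK} do when applied to an epigraph.

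Theorem~\ref{thm:main} says nothing when some aggregation has few negative eigenvalues. This case includes a second-order cone intersected with one nonconvex quadratic and, after homogenization, two ellipsoids with different centers. Our construction needs a large subspace on which both quadratics vanish, and there is none in that case. We do not know whether those lifted hulls have $\eps$-relaxations of size polynomial in $n$ and $1/\eps$. We also leave open the best exponent that can replace $1/125$.

\end{document}
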